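# A short proof that the peripheral spectrum of a positive operator is cyclic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glück proved that every (WS)-bounded positive operator on a complex Banach lattice has cyclic peripheral spectrum, and Dobrick recently removed the boundedness assumption. We give a one-page proof of the unconditional statement. It consists of the inequality $1-\cos nt\le n^2(1-\cos t)$, one induction, and the spectral radius formula. A variant of the same inequality gives a direct proof of Glück's companion theorem on the dimensions of peripheral eigenspaces, and removes one of its hypotheses.

## 1. Results and earlier proofs

Throughout, $T$ is a positive operator on a complex Banach lattice $E$, its spectral radius is $r(T)=1$, and $\mathbb T$ is the unit circle.

A *weighting scheme* is a net of functions $f_j(\zeta)=\sum_{k\ge0}a_{j,k}\zeta^k$, each analytic near the closed unit disc, with $a_{j,k}\ge0$, $f_j(1)=1$, and $f_j(\zeta)\to0$ for $|\zeta|<1$. The operator $T$ is *(WS)-bounded* if $\sup_j\|f_j(T)\|<\infty$ for some weighting scheme.

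The main theorem of Glück's paper [G1, Theorem 7.1] is the following statement for (WS)-bounded $T$. We prove it without that assumption.

**Theorem 1.** *If $\lambda\in\sigma(T)\cap\mathbb T$, then $\lambda^n\in\sigma(T)$ for every $n\in\mathbb Z$.*

We also prove the other theorem stated in the introduction of [G1]. As there, dimensions take values in $\mathbb N_0\cup\{\infty\}$.

**Theorem 2.** *Assume one of the following.*

- *(a) $E$ is the dual of a Banach lattice $F$, and $T$ is (WS)-bounded and is the adjoint of an operator on $F$.*
- *(b) $T$ is (WS)-bounded and $E$ is a KB-space, that is, norm bounded increasing sequences in $E_+$ converge in norm.*
- *(c) $T$ is mean ergodic, that is, its Cesàro means converge strongly.*
- *(d) $T$ is weakly almost periodic, that is, its orbits are relatively weakly compact.*

*Then $\dim\ker(\lambda-T)\le\dim\ker(\lambda^n-T)$ for all $\lambda\in\mathbb T$ and $n\in\mathbb Z$. In particular, the peripheral point spectrum of $T$ is cyclic.*

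### Earlier work

Lotz [L] and Krieger [K] proved Theorem 1 for Abel bounded operators. Scheffold [Sf] proved it when $\liminf_k\|T^k\|<\infty$.

Glück's theorem contains both results. His proof passes to the dual of an ultrapower, forms ultrafilter limits of powers of the operator, and puts a new lattice structure on the fixed space of such a limit. It then applies the spectral theory of lattice homomorphisms. He later gave a second proof, based on invariant ideals [G2]. Bihlmaier [B] treated power bounded operators using an ultrapower, its bidual, and idempotents in compact right topological semigroups, and indicated extensions.

Theorem 1 in full is the long-standing cyclicity conjecture, proved by Dobrick [D] in 2026. He first derives a spectral domination theorem from Vesentini's theorem on the subharmonicity of the spectral radius. In the bidual of an ultrapower he then constructs a torsion operator and a sequence of positive minorants that are asymptotically similar to their rotations. A second ultrapower makes the similarity exact.

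Theorem 2 is [G1, Theorems 5.1–5.3 and 5.5], except that case (c) is proved there only when $E$ has order continuous norm.

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It is a norm estimate for three polynomials in $T$, carried out in $E$ itself. It uses no eigenvectors or approximate eigenvectors, ultrapowers, duals, invariant ideals, quotients or subharmonic functions, and no earlier result of Perron–Frobenius theory. The only theorems it quotes are Kakutani's representation of principal ideals and the spectral radius formula. Both are also used in [D].

The proof of Theorem 2 in Section 4 is independent of Section 3. It produces the required eigenvectors by one explicit limit in all four cases. To my knowledge, case (c) is new for general Banach lattices. It answers the question raised after Proposition 5.7 of [G1].

Several ingredients are classical. The cosine inequality is familiar from the theory of characteristic functions. The powers $z^{[n]}$ defined below are standard in Perron–Frobenius theory [N, Section C-III.2]. Testing whether $\gamma\in\sigma(T)$ by means of $(I+\bar\gamma T)/2$ is a standard device, also used in [D]. The induction in Section 3 is modelled on the $J$-method of real interpolation [BL, Chapter 3], although no interpolation theory is needed.

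## 2. Notation and standard facts

We use the following textbook facts [S, Sections II.7 and II.11].

- The modulus in $E$ is $|x|=\sup_{\gamma\in\mathbb T}\operatorname{Re}(\gamma x)$. A positive operator $A$ commutes with $\operatorname{Re}$ and satisfies $|Ax|\le A|x|$.
- (Kakutani.) For $0\ne u\in E_+$, the ideal $E_u=\{x:|x|\le cu\text{ for some }c>0\}$ is isomorphic, as a complex vector lattice, to $C(K)$ for a compact Hausdorff space $K$. The isomorphism sends $u$ to the constant function $1$.

For $w\in\mathbb C$ and an integer $n\ge0$, put
$$w^{[n]}=|w|\,(w/|w|)^n\quad(w\neq0),\qquad 0^{[n]}=0 .$$
This is a continuous function of $w$. It satisfies $|w^{[n]}|=|w|$, and $(\gamma w)^{[n]}=\gamma^nw^{[n]}$ for $\gamma\in\mathbb T$. For $z\in C(K)$ we define $z^{[n]}$ pointwise.

## 3. Proof of Theorem 1

It suffices to treat $n\ge1$. Indeed, there are integers $n_j\to\infty$ with $\lambda^{n_j}\to1$, so every integer power of $\lambda$ is a limit of positive powers, and $\sigma(T)$ is closed.

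Fix $n\ge1$ and put $\alpha=1/n^2$. For $|w|=1$, squaring $|1-w^n|\le n|1-w|$ gives $1-\operatorname{Re}w^n\le n^2(1-\operatorname{Re}w)$. By homogeneity,
$$\operatorname{Re}w\le(1-\alpha)|w|+\alpha\operatorname{Re}w^{[n]}\qquad(w\in\mathbb C).\tag{1}$$

For $\gamma\in\mathbb T$ let $M_\gamma=(I+\bar\gamma T)/2$. Fix an integer $N\ge2$ and set
$$A=M_1^N,\qquad B=M_\lambda^N,\qquad C=M_{\lambda^n}^N .$$
In terms of the positive operators $A_k=2^{-N}\binom NkT^k$, $0\le k\le N$, we have
$$A=\sum_kA_k,\qquad B=\sum_k\lambda^{-k}A_k,\qquad C=\sum_k\lambda^{-nk}A_k .$$
In particular, $|Cy|\le A|y|$ for all $y\in E$. All sums in this section are finite.

**Step 1.** *If $|z|\le\sum_iu_i$ with $u_i\in E_+$, then there are $y_i\in E$ with $|y_i|\le u_i$ and*
$$|Bz|\le\sum_i\bigl((1-\alpha)Au_i+\alpha|Cy_i|\bigr).\tag{2}$$

Let $u=\sum_iu_i$, which we may assume is nonzero. Identify $E_u$ with $C(K)$ so that $u=1$. Put $y=z^{[n]}$ and $y_i=u_iy$ (pointwise product). Then $|y_i|\le u_i$ and $\sum_iy_i=y$. For $\gamma\in\mathbb T$, applying (1) pointwise to $\gamma\lambda^{-k}z$ gives
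$$\operatorname{Re}(\gamma\lambda^{-k}z)\le(1-\alpha)u+\alpha\operatorname{Re}(\gamma^n\lambda^{-nk}y).$$
This is an inequality between elements of $E$, so we may apply $A_k$ and sum over $k$:
$$\operatorname{Re}(\gamma Bz)\le(1-\alpha)Au+\alpha\operatorname{Re}(\gamma^nCy)\le(1-\alpha)Au+\alpha\sum_i|Cy_i|.$$
Taking the supremum over $\gamma$ gives (2).

**Step 2.** *Let $0<\theta<1$ and $\kappa=(1-\alpha)\|A\|^\theta+\alpha\|C\|^\theta$. Then*
$$r(B)\le\kappa\,r(A)^{1-\theta}.\tag{3}$$

For $u\in E_+$ and $m\ge0$, put
$$q_m(u)=\|A^mu\|^{1-\theta}\,\|u\|^\theta .$$
Note that $q_m(cu)=c\,q_m(u)$ for $c\ge0$. If $|y|\le u$, then both $|Cy|\le Au$ and $\|Cy\|\le\|C\|\|u\|$. Therefore
$$q_m(Au)\le\|A\|^\theta q_{m+1}(u),\qquad q_m(|Cy|)\le\|C\|^\theta q_{m+1}(u).\tag{4}$$

We show by induction on $m$ that, for all $z\in E$ and all finite families $(u_i)$ in $E_+$,
$$|z|\le\sum_iu_i\quad\Longrightarrow\quad\|B^mz\|\le\kappa^m\sum_iq_m(u_i).\tag{5}$$
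For $m=0$ this is the triangle inequality. If it holds for $m$, apply it to $Bz$ and the family of all vectors $(1-\alpha)Au_i$ and $\alpha|Cy_i|$ in (2). By (4),
$$\|B^{m+1}z\|\le\kappa^m\sum_i\bigl((1-\alpha)q_m(Au_i)+\alpha\,q_m(|Cy_i|)\bigr)\le\kappa^{m+1}\sum_iq_{m+1}(u_i).$$
This proves (5). Taking the single vector $u_1=|z|$ gives $\|B^m\|\le\kappa^m\|A^m\|^{1-\theta}$. Now take $m$-th roots and let $m\to\infty$ to obtain (3).

**Step 3.** We have $r(M_1)\le1$ because $r(T)=1$, and $1\in\sigma(M_\lambda)$ because $\lambda\in\sigma(T)$. Thus $r(A)\le1\le r(B)$, and (3) gives $\kappa\ge1$. With $\theta=1/N$, this reads
$$1\le(1-\alpha)\,\|M_1^N\|^{1/N}+\alpha\,\|M_{\lambda^n}^N\|^{1/N}.$$
Letting $N\to\infty$ yields $1\le(1-\alpha)+\alpha\,r(M_{\lambda^n})$, so $r(M_{\lambda^n})\ge1$. Hence some $\zeta\in\sigma(T)$ satisfies $|1+\lambda^{-n}\zeta|\ge2$. Since $|\zeta|\le1$, this forces $\zeta=\lambda^n$. ∎

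## 4. Proof of Theorem 2

Complex conjugation maps $\ker(\lambda^n-T)$ antilinearly onto $\ker(\lambda^{-n}-T)$, so we may assume $n\ge0$.

In this section, convergence in $E$ means weak\* convergence in case (a) and norm convergence otherwise. In each case $T$ is continuous, and the following comparison test holds:

> If $|y_{k+1}-y_k|\le v_{k+1}-v_k$ for all $k\ge0$ and $(v_k)$ converges, then $(y_k)$ converges and $|\lim y_k-y_0|\le\lim v_k-v_0$.

Indeed, $|y_l-y_k|\le v_l-v_k$ for $l\ge k$, so $(y_k)$ is bounded and Cauchy. In case (a), one sees this by testing against elements of $F_+$. The inequalities $\operatorname{Re}(\gamma(y_l-y_0))\le v_l-v_0$, for $\gamma\in\mathbb T$, then pass to the limit.

**Step 1.** *For $z\in\ker(\lambda-T)$, the sequence $v_k=T^k|z|$ converges to a fixed vector $h(z)\ge|z|$.*

The sequence is increasing because $|z|=|Tz|\le T|z|$. Any limit is fixed by $T$, so only convergence needs proof.

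In cases (a) and (b) we argue as in [Sf] and [G1, Lemma 4.13]. For a weighting scheme with $\sup_j\|f_j(T)\|<\infty$ and for fixed $m$,
$$f_j(T)|z|\ge\Bigl(1-\sum_{k<m}a_{j,k}\Bigr)v_m,\qquad\sum_{k<m}a_{j,k}\le2^mf_j(1/2)\to0 .$$
Hence $\|v_m\|\le\sup_j\|f_j(T)\|\,\|z\|$. A norm bounded increasing sequence converges weak\* in a dual Banach lattice, and in norm in a KB-space.

In cases (c) and (d), the sequence has an upper bound $h$ in its norm closed convex hull. In case (c), take the limit of its Cesàro means, noting that $\frac1N\sum_{k<N}v_k\ge(1-m/N)v_m$ for $N>m$. In case (d), take a weak cluster point, and use that closed convex sets are weakly closed. Every convex combination $v$ of terms of the sequence satisfies $0\le h-v_k\le h-v$ for all large $k$. Since $\|h-v\|$ can be made arbitrarily small, $v_k\to h$ in norm.

**Step 2: construction of eigenvectors.** Let $V\subseteq\ker(\lambda-T)$ be a subspace of finite dimension $d\ge1$. It suffices to find $d$ linearly independent vectors in $\ker(\lambda^n-T)$.

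Let $e$ be the sum of the vectors $h(z)$ over a basis of $V$. Since $Te=e$, the ideal $E_e$ is $T$-invariant and contains $z$ and $h(z)$ for every $z\in V$. Identify it with $C(K)$ so that $e=1$.

For $|w|=1$,
$$|w^n-nw+n-1|=\Bigl|(w-1)\sum_{k=0}^{n-1}(w^k-1)\Bigr|\le\frac{n(n-1)}2\,|w-1|^2=n(n-1)(1-\operatorname{Re}w).$$
By homogeneity,
$$\bigl|w^{[n]}-nw+(n-1)|w|\bigr|\le n(n-1)\bigl(|w|-\operatorname{Re}w\bigr)\qquad(w\in\mathbb C).\tag{6}$$

Fix $z\in V$ and $t\in K$. Put $a=|z(t)|$ and $\delta=(T|z|)(t)-a\ge0$, and choose $\gamma\in\mathbb T$ with $\gamma\lambda z(t)=a$. Use (6) pointwise with $w=\gamma z$, and apply the positive functional $f\mapsto(Tf)(t)$. This functional sends $\gamma z$ to $a$ and $|z|$ to $a+\delta$, so
$$\bigl|\gamma^n(Tz^{[n]})(t)-a+(n-1)\delta\bigr|\le n(n-1)\delta .$$
Now $a=a^{[n]}=\gamma^n\lambda^nz^{[n]}(t)$, and $t$ was arbitrary. With $c=n(n-1)+|n-1|$, we obtain
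$$|\lambda^{-n}Tz^{[n]}-z^{[n]}|\le c\,(T|z|-|z|).$$

Applying $T^k$ shows that the vectors $y_k=\lambda^{-nk}T^kz^{[n]}$ satisfy $|y_{k+1}-y_k|\le c\,(T^{k+1}|z|-T^k|z|)$. By Step 1 and the comparison test, the limit
$$Y(z)=\lim_{k\to\infty}\lambda^{-nk}T^kz^{[n]}$$
exists and satisfies
$$TY(z)=\lambda^nY(z),\qquad|Y(z)-z^{[n]}|\le c\,(h(z)-|z|).\tag{7}$$
In particular, $Y(z)\in C(K)$.

**Step 3: linear independence.** Let
$$J=\{f\in C(K):T^k|f|\to0\text{ in }E\}.$$
This is an ideal of $C(K)$. It is closed in the supremum norm, because $T^k|f|\le T^k|g|+\|f-g\|_\infty e$. Like every closed ideal of $C(K)$, it therefore consists of all functions that vanish on some closed set $L\subseteq K$.

For $z\in V$ we have $T^k(h(z)-|z|)=h(z)-T^k|z|\to0$. Thus $h(z)-|z|\in J$, and (7) shows that $Y(z)=z^{[n]}$ on $L$.

On the other hand, $V\cap J=\{0\}$ because $T^k|z|\ge|z|$ for $z\in V$. Hence the evaluations at points of $L$ span the dual space of $V$. We finish with the device of [N, Lemma C-III.3.11] and [G1, Lemma A.4]. Choose $t_1,\dots,t_d\in L$ whose evaluations form a basis of that dual space, and let $z_1,\dots,z_d\in V$ be the dual basis. Then
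$$Y(z_i)(t_j)=z_i(t_j)^{[n]}=\delta_{ij}.$$
So $Y(z_1),\dots,Y(z_d)$ are linearly independent elements of $\ker(\lambda^n-T)$. ∎
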